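# Exact self-averaging phase diagram of motifs in hidden-variable models. Critical cut-off and hardness of the lower threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In power-law hidden-variable models the relative variance of a motif density can diverge with the system size $N$. Ostilli estimated that this happens in a window $(\gamma_1,\gamma_2)$ of degree exponents, with $\gamma_1\approx k_{\min}$ and $\gamma_2\approx 2k_{\max}$, where $k_{\min}$ and $k_{\max}$ are the extreme degrees of the motif. We determine the window rigorously for every connected motif, every $\gamma>2$ and every cut-off $N^\lambda$. The fluctuations due to the node variables grow as a power of $N$ on a single interval, with $\gamma_2=2k_{\max}+1-1/\min\{\lambda,1\}$. The lower end is fixed by the ground state of a three-state spin model on the motif. For $\lambda\ge1$ it never exceeds 3, and it takes every rational value in $[2,3]$. We obtain the critical cut-off, and prove that for $1+1/\lambda<\gamma<3$ it is NP-complete to decide whether the fluctuations of a given motif diverge. We also find the growth exponents in the other four ways of sampling the model.

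## I. Introduction

Statistical mechanics can describe a large system by its averages when the ratio
$$R=\frac{\langle \mathcal O^2\rangle-\langle \mathcal O\rangle^2}{\langle \mathcal O\rangle^2}$$
vanishes in the thermodynamic limit. The observable $\mathcal O$ is then called self-averaging. For networks the basic observables are the densities of motifs, and hidden-variable models [1] are the natural place to test this property.

Ostilli [2,3] found that it can fail when the expected degrees follow a power law with exponent $\gamma$ and cut-off $N$. From diagrammatic estimates and numerical integration he argued that $R$ diverges in a window with $\gamma_1\approx\max\{2,k_{\min}\}$ and $\gamma_2\approx2k_{\max}$. He compared five ways of sampling the model, and suggested a connection with spin glasses and NP-complete problems. The smallest cut-off that produces a divergence was left as an open question in [2].

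Stegehuis, van der Hofstad and van Leeuwaarden [4,5] later expressed motif counts for $2<\gamma<3$ through a variational principle, which is also our starting point. In [4] the variance is obtained by listing all the graphs formed by merging two copies of the motif and optimizing each of them. This gave a necessary condition for self-averaging, the threshold $5/2$ for the triangle, and a table for motifs with at most five nodes. Precise means for cliques and cycles are in [6], and upper tails in [7]. These works do not give the threshold of a general motif or its dependence on the cut-off. Nor do they show that there is only one window.

Here we settle these questions. The estimate $\gamma_2\approx 2k_{\max}$ turns out to be exact for a large cut-off. The lower threshold is not governed by $k_{\min}$. It is an expansion constant of the motif, and computing it is as hard as finding the ground state of a frustrated antiferromagnet. Several statements of [3] about the other ensembles also need correction.

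Sections II and III define the model and the five ratios. Section IV collects the results, and Sec. V proves them.

## II. Hidden-variable models and their cut-off

Each of $N$ nodes receives an independent variable $h_i$ with density
$$\rho(h)\propto h^{-\gamma},\qquad h_{\min}\le h\le h_{\min}N^{\lambda},\qquad \gamma>2,\quad\lambda>0 .$$
Each pair of nodes receives an independent variable $q_{ij}$, uniform on $[0,1]$. The pair is linked when $q_{ij}<p(h_i,h_j)$, where
$$p(h,h')=\frac{hh'}{k_s^2+hh'},\qquad k_s^2\asymp N .$$
The symbol $\asymp$ means equality up to positive factors bounded above and below as $N\to\infty$. We write $u_\pm=\max\{\pm u,0\}$.

Put $\alpha=\gamma-1$ and $h=h_{\min}N^x$. Then $x$ has density $\asymp N^{-\alpha x}\log N$ on $[0,\lambda]$, and
$$p\asymp N^{-(1-x-x')_+},\qquad 1-p\asymp N^{-(x+x'-1)_+}. \tag{1}$$
The lower bound on $1-p$ is needed only for the exponent at frozen $h$'s. All other results therefore hold also for the kernel $\min\{hh'/k_s^2,1\}$ of [4].

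If $\lambda>1$, or if there is no cut-off, replace $x$ by $\min\{x,1\}$. This preserves the estimate of $p$ and the upper bound on $1-p$. It moves a mass $\asymp N^{-\alpha}$ to $x=1$. That mass is comparable to the mass of $[1-1/\log N,1]$, an interval on which our integrands vary by bounded factors. At frozen $h$'s, values $x>1$ are absent with high probability. Thus every $\lambda\ge1$ behaves as $\lambda=1$, and **from now on $0<\lambda\le1$**.

## III. Ways of sampling. Fluctuations of motifs

A motif is a fixed connected graph $\Gamma=(V,E)$ with $|V|\ge3$ and degrees $k_v$. For $T\subseteq V$, let $E(T)$ be the set of links inside $T$, and $e(T)=|E(T)|$.

Let $Y$ count the injective maps from $V$ into the network that send links to links. The motif density is proportional to $Y/N$, and the constant drops out of all ratios. Write $\langle\cdot\rangle$ for the full average, and $\langle\cdot\rangle_{|h}$, $\langle\cdot\rangle_{|q}$ for the averages at frozen $h$'s or $q$'s. The five ratios of [3] are
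$$R^{(\rm S)}=\frac{\operatorname{Var}Y}{\langle Y\rangle^2},\qquad R^{(\rm A)}=\frac{\operatorname{Var}\langle Y\rangle_{|h}}{\langle Y\rangle^2},\qquad R^{(\rm B)}=\frac{\operatorname{Var}\langle Y\rangle_{|q}}{\langle Y\rangle^2},$$
$$R_{|h}=\frac{\operatorname{Var}(Y|h)}{\langle Y\rangle_{|h}^2},\qquad R_{|q}=\frac{\operatorname{Var}(Y|q)}{\langle Y\rangle_{|q}^2}.$$
The last two are random, and their limits are meant in probability.

## IV. Main result

For $x\in[0,\lambda]^V$ define $\delta_{uv}(x)=(1-x_u-x_v)_+$ and $\delta_T=\sum_{uv\in E(T)}\delta_{uv}$. The variational function of [4] is
$$f(x)=\sum_{v\in V}(1-\alpha x_v)-\delta_V(x),\qquad F=\max_x f(x).$$
We use three further concave functions:
$$\begin{aligned}
g^{\rm A}_T&=2(f-F)+\sum_{v\in T}(\alpha x_v-1),\\
g^{\rm S}_T&=g^{\rm A}_T+\delta_T,\\
g^{\rm B}_T&=2(f-F)-|T|+\delta_T .
\end{aligned}\tag{2}$$

**Theorem 1 (growth rates).** For $\rm X=S,A,B$,
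$$R^{(\rm X)}+\frac1N\asymp N^{r_{\rm X}}(\log N)^{j_{\rm X}},\qquad r_{\rm X}=\max_{T\ne\emptyset}\max_x g_T^{\rm X}(x). \tag{3}$$
The integer $j_{\rm X}$ is given in Sec. V A. It is zero if $f$, and each $g_T^{\rm X}$ that attains $r_{\rm X}$, has a unique maximizer.

We now introduce the spin model. Let $W$ be the set of nodes of degree at least 2. Let $\ell_v$ be the number of leaves attached to $v$, and $\ell(T)=\sum_{v\in T}\ell_v$. A *state* $\sigma\in\{1,0,-1\}^W$ splits $W$ into the sets $U,M,L$ on which it takes these three values. For $\lambda>1/2$ its energy is
$$H(\sigma)=\theta|U|-\alpha|L|+c(\sigma),\qquad \theta=\frac{1-\alpha(1-\lambda)}{2\lambda-1}, \tag{4}$$
$$c(\sigma)=2e(L)+e(L,M)+\ell(L)-\ell(U),$$
where $e(L,M)$ counts the links between $L$ and $M$. Put $H_0=\min_{\sigma\neq0}H(\sigma)$ and
$$\gamma_1=\begin{cases}1+1/\lambda,&\lambda\le1/2,\\ \inf\{\gamma\in(1+1/\lambda,3):H_0<0\},&\lambda>1/2,\end{cases}\qquad \gamma_2=2k_{\max}+1-\frac1\lambda . \tag{5}$$
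The infimum is taken to be 3 if the set is empty.

**Theorem 2 (the window).**

(i) $r_{\rm A}>0$ if and only if $\gamma_1<\gamma<\gamma_2$.

(ii) $R^{(\rm A)}\to0$ if $\gamma<\gamma_1$ or $\gamma>\max\{\gamma_1,\gamma_2\}$, with one exception. If $\lambda=1$ and $\Gamma$ has a leaf, then $R^{(\rm A)}\asymp1$ throughout $2<\gamma<\gamma_1$.

(iii) For $1+1/\lambda<\gamma<3$ we have $R^{(\rm A)}\to0$, $R^{(\rm A)}\asymp1$ or $R^{(\rm A)}\to\infty$ according as $H_0$ is positive, zero or negative. Also $R^{(\rm A)}\asymp1$ at $\gamma=\gamma_2$ when $\gamma_2>\gamma_1$.

(iv) Let $\lambda=1$. If some node carries two or more leaves, then $\gamma_1=2$. Otherwise
$$\gamma_1=1+\min\{2,\max\{1,\beta\}\},\qquad \beta=\min_{\emptyset\ne L\subseteq W}\frac{|\partial L\setminus P|+2e(L)}{|L|}. \tag{6}$$
Here $\partial L$ is the set of nodes outside $L$ with a neighbor in $L$, and $P$ is the set of nodes carrying a leaf.

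For $\lambda=1$ we obtain, in particular:

| Motif | $\gamma_1$ | $\gamma_2$ |
|---|---|---|
| any bipartite motif | $2$ | $2k_{\max}$ |
| odd cycle of length $n$ | $2+2/(n+1)$ | $4$ |
| clique on $n\ge4$ nodes | $3$ | $2n-2$ |
| $w$-clique joined to $t$ independent nodes, $w\ge4$, $t\le w\le2t$ | $1+w/t$ | $2(w+t-1)$ |

The last row realizes every rational number in $[2,3]$, with $k_{\min}=w$ as large as we wish.

Equation (6) recovers the triangle threshold of [2,4], but it corrects Table 1 of [4] (arXiv version). That table lists four five-node motifs as self-averaging on all of $(2,3)$, whereas only the clique is. Motifs with a leaf are excluded by (i)–(iii), and in the others any two non-adjacent nodes give $\beta\le3/2$. As a direct check, take the 5-clique minus a link. Two copies sharing three nodes with $h\asymp N$ contribute $N^{7-3\alpha}$ to $\langle Y^2\rangle$, while $\langle Y\rangle^2\asymp N^{10-5\alpha}$. The ratio is $N^{2\gamma-5}$.

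*Critical cut-off.* Solving Theorem 2 for $\lambda$ answers the question of [2]. For $\gamma\ne3$, we have $r_{\rm A}>0$ exactly when $\lambda>\lambda_c$, where
$$\lambda_c=\begin{cases}\max\Big\{\dfrac1{\gamma-1},\dfrac1{2k_{\max}+1-\gamma}\Big\},&3<\gamma<2k_{\max},\\[3mm] \dfrac{1-\alpha+\theta_c}{2\theta_c-\alpha},&\gamma<3,\ \theta_c>1,\end{cases} \tag{7}$$
$$\theta_c=\min\Big\{\alpha,\ \max_{\sigma:\,U\ne\emptyset}\frac{\alpha|L|-c(\sigma)}{|U|}\Big\}.$$
In the other cases with $\gamma\neq3$, no cut-off gives $r_{\rm A}>0$. For the triangle, $\lambda_c=(\gamma-2)/(3\gamma-7)$ on $(5/2,3)$ and $\lambda_c=1/(5-\gamma)$ on $(3,4)$. Even the structural cut-off $\lambda=1/2$ leaves the window $3<\gamma<2k_{\max}-1$.

**Theorem 3 (hardness).** Fix rational $\gamma$ and $\lambda$ with $1+1/\lambda<\gamma<3$. Given $\Gamma$, it is NP-complete to decide whether $R^{(\rm A)}\to\infty$, or equivalently whether $R^{(\rm S)}\to\infty$. The problem stays NP-hard under the promise that otherwise both ratios tend to zero.

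By contrast, the exponent $F$ of the mean is the value of a linear program.

**Theorem 4 (ensembles S and B).**

(i) If $\gamma<3$ and $\lambda\ge1/2$, then $R^{(\rm S)}-R^{(\rm A)}=o(1+R^{(\rm A)})$ and $r_{\rm B}\le-(3-\gamma)/2$.

(ii) Let $\lambda=1$. The set where $r_{\rm S}>0$ is $(\gamma_1,\gamma_2)$ if $|E|\le|V|$, and $(\gamma_1,\infty)$ if $|E|>|V|$. For $\gamma>\gamma_2$, $R^{(\rm S)}\to0$ for trees and $R^{(\rm S)}\asymp N^{|E|-|V|}$ for all other motifs.

(iii) Always $R^{(\rm B)}+1/N=O(N^{|E|-|V|})$, and this order is attained when $\gamma>k_{\max}+1$.

Thus the return of $R^{(\rm S)}$ to zero above $\gamma_2$, stated in [3], holds only for trees. The bound $R^{(\rm B)}=O(1)$ for all $\gamma$ holds exactly for motifs with at most one cycle.

For the frozen ensembles, put
$$g_T^{\rm Q}(x)=g_T^{\rm S}(x)-\min_{uv\in E(T)}(x_u+x_v-1)_+,\qquad r_{\rm Q}(\lambda)=\max_{T:\,e(T)\ge1}\max_x g_T^{\rm Q}(x).$$
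For any graph $G$, let $\hat F(G)$ be the maximum of its function $f$ under the constraints $\delta_T(x)\le|T|$ for all $T$. A *gluing* is a simple graph obtained from two copies of $\Gamma$ by identifying nodes along a partial bijection, possibly empty.

**Theorem 5 (frozen ensembles).**

(i) With $\lambda_*=\min\{\lambda,1/\alpha\}$,
$$\frac{\log R_{|h}}{\log N}\to r_{\rm Q}(\lambda_*), \tag{8}$$
where $F$ is also computed with $\lambda_*$. The limit is negative if $\gamma<3$ and $\lambda\ge1/2$. It is at least $1-2/\alpha>0$ if $\gamma>3$, $\lambda\ge1/\alpha$, and two adjacent nodes of $\Gamma$ have degree at least $\alpha$.

(ii) For $\lambda\ge1/2$,
$$\frac{\log(1+R_{|q})}{\log N}\to\max_{\text{gluings }G}\hat F(G)-2\hat F(\Gamma). \tag{9}$$
If $\gamma<3$, then $(1+R_{|q})/(1+R^{(\rm S)})\to1$. If $|E|>|V|$, the limit (9) tends to infinity with $\gamma$.

Hence the relations $R_{|h}=O(1/N)$ and $R_{|q}=O(R^{(\rm S)})$ of [3] both fail in general. The first fails even for trees.

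## V. Analysis of $R^{(\rm X)}$

### A. Diagrammatic calculus

*Evaluation of a diagram.* Let $G$ be the minimum of finitely many affine functions on a box in $\mathbb R^m$. Suppose its maximum $G^*$ is attained on a polytope $K$ of dimension $d$. Then
$$(\log N)^m\int N^{G(x)}dx\asymp N^{G^*}(\log N)^d. \tag{10}$$

Indeed, $G^*-G(x)$ is bounded above and below by positive multiples of $\operatorname{dist}(x,K)$. The upper bound is Lipschitz continuity. The lower bound is Hoffman's theorem [8]: the distance to a nonempty polyhedron is at most a constant times the largest violation of its defining inequalities. The points of the box within distance $\varepsilon\le1$ of $K$ have volume $\asymp\varepsilon^{m-d}$. Integration over $\varepsilon$ gives (10).

By (1) and (10), $\langle Y\rangle\asymp N^F(\log N)^{d_0}$, where $d_0$ is the dimension of the set of maximizers of $f$.

*Reduction to symmetric overlaps.* We group pairs of copies by their common nodes, as in the theory of U-statistics [9]. Let $I_\phi$ be the indicator that the injection $\phi$ is a copy of $\Gamma$, and put $\mu=\langle I_\phi\rangle$. For $\rm X=S,A,B$, let $J_\phi$ be $I_\phi$, $\langle I_\phi\rangle_{|h}$, $\langle I_\phi\rangle_{|q}$, respectively. Let $D_T$ be the mean square of the conditional expectation of $J_\phi$ given the $h$'s and $q$'s inside $\phi(T)$.

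If $\phi$ and $\psi$ have disjoint images, then $J_\phi$ and $J_\psi$ are independent. If the images meet in $\phi(T)=\psi(T')$, they are independent given the variables inside that set. The Cauchy–Schwarz inequality gives
$$0\le\langle J_\phi J_\psi\rangle\le\sqrt{D_TD_{T'}},$$
with equality on the right when $T=T'$ and $\phi=\psi$ on $T$.

Each overlap pattern accounts for a fraction $\asymp N^{-|T|}$ of all pairs. The subtracted products $\mu^2$ of the overlapping pairs therefore contribute a term $\asymp1/N$ to the ratio. Since $R^{(\rm X)}\ge0$,
$$R^{(\rm X)}+\frac1N\asymp\sum_{T\ne\emptyset}\frac{N^{-|T|}D_T}{\mu^2}. \tag{11}$$

Up to bounded factors, $N^{2|V|-|T|}D_T$ is an integral of type (10) over the variables $x,x'$ of the two copies. For A and S we have $x=x'$ on $T$, and the exponent is
$$2F+\tfrac12\big(g_T^{\rm X}(x)+g_T^{\rm X}(x')\big). \tag{12}$$
For B the vectors $x,x'$ are independent, and a common link has weight $\min\{p,p'\}\asymp N^{-\max\{\delta_{uv}(x),\delta_{uv}(x')\}}$. The exponent is again concave. It is at most (12), with equality at $x=x'$.

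In all three cases the maximum is $2F+\max g^{\rm X}_T$, and it is attained only if both $x$ and $x'$ maximize $g_T^{\rm X}$. Let $d_T$ be the dimension of the set of maximizing pairs. Then (3) holds with $j_{\rm X}=\max d_T-2d_0$, where $T$ runs over the sets that attain $r_{\rm X}$. This proves Theorem 1. Connectedness of $\Gamma$ was not used.

### B. $R^{(\rm A)}$ (sampling by first freezing the $h$'s)

Here $g_T=g_T^{\rm A}$. Three regions cover all parameters.

*Region $\alpha\lambda\le1$.* By (2), $r_{\rm A}\le\alpha\lambda-1\le0$, with strict negativity if $\alpha\lambda<1$.

*Region $\alpha>\max\{2,1/\lambda\}$.* Since $\delta_{uv}\ge1-x_u-x_v$,
$$f(x)\le f(0)+\sum_v(k_v-\alpha)x_v, \tag{13}$$
with equality if only one coordinate is nonzero.

Suppose $\gamma<\gamma_2$. If $0$ maximizes $f$, take a node $v$ of degree $k_{\max}$, put $x_v=\lambda$, and set the other coordinates to zero. Then $g_{\{v\}}(x)=(2k_{\max}-\alpha)\lambda-1>0$.

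If $0$ does not maximize $f$, every maximizer has a coordinate $x_v\ge\min\{\lambda,1/2\}$. Otherwise $f$ would be affine on the segment from $0$ to a point slightly beyond the maximizer, and hence constant on it. So $r_{\rm A}\ge\alpha\min\{\lambda,1/2\}-1>0$.

Suppose now $\gamma\ge\gamma_2$. Adding $\alpha\ge2k_{\max}-1/\lambda$ and $\alpha>1/\lambda$ gives $\alpha>k_{\max}$. By (13), $0$ is the only maximizer of $f$, and
$$g_T(x)\le\sum_{v\in T}\big((2k_v-\alpha)x_v-1\big)+2\sum_{v\notin T}(k_v-\alpha)x_v .$$
The right side is negative for $\gamma>\gamma_2$. For $\gamma=\gamma_2$ it is nonpositive, and it can vanish only when $x=\lambda$ on $T$ and $x=0$ elsewhere. The value $g_T=0$ is attained by a single node of degree $k_{\max}$. Theorem 1 then gives $R^{(\rm A)}\asymp1$.

*Region $\lambda>1/2$, $1/\lambda\le\alpha\le2$.* Let $x^*$ equal $1/2$ on $W$ and $0$ on the leaves. Define
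$$\Psi(x)=2\big(f(x)-f(x^*)\big)+\sum_v(\alpha x_v-1)_+ .$$
Then $g_T\le\Psi$ for every $T$. Two moves restrict the search for the maxima of $f$ and $\Psi$.

1. Set the coordinate $x_v>0$ of a leaf to zero. This raises $2f$ by at least $2(\alpha-1)x_v$. The sum in $\Psi$ falls by at most $(\alpha-1)x_v$, because $x_v\le1$. So both $f$ and $\Psi$ strictly increase.
2. Raise a coordinate $x_v<1-\lambda$ with $v\in W$ to $1-\lambda$. Along this move $f$ has slope $k_v-\alpha\ge0$. So neither function decreases, and both strictly increase if $\alpha<2$.

After these moves the leaves are at zero and $x_v=(1+sy_v)/2$ on $W$, with $s=2\lambda-1$ and $y\in[-1,1]^W$. For such points
$$2\big(f(x)-f(x^*)\big)=-s\Phi(y),\qquad \Phi(y)=\sum_{v\in W}(\alpha-\ell_v)y_v+\sum_{uv\in E(W)}(y_u+y_v)_- .$$
For a state $\sigma$ we have $\Phi(\sigma)=H(\sigma)+(\alpha-\theta)|U|$, and $s(\alpha-\theta)=\alpha\lambda-1$. The point $x^\sigma$ given by $y=\sigma$ therefore satisfies
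$$\Psi(x^\sigma)=-sH(\sigma). \tag{14}$$

We round $y$ by thresholds, in the spirit of the half-integrality of fractional vertex covers [10]. For $0<t<1$ let $\sigma^t_v=\operatorname{sgn}(y_v)\mathbf 1\{|y_v|>t\}$. Then $y=\int_0^1\sigma^tdt$. The sum $\sigma_u^t+\sigma_v^t$ never takes both signs as $t$ varies, so $\Phi(y)=\int_0^1\Phi(\sigma^t)dt$. In particular $f$ is maximized at some $x^\sigma$.

By convexity and $\alpha\le2$,
$$(\alpha x_v-1)_+\le(\alpha\lambda-1)(y_v)_+ . \tag{15}$$
Since $(y_v)_+=\int_0^1\mathbf 1\{\sigma_v^t=1\}dt$, we conclude that
$$\Psi(x)\le-s\int_0^1H(\sigma^t)\,dt. \tag{16}$$
We shall also use
$$H(\sigma)=\Phi(\sigma)=\sum_{v\in L}(k_v-\alpha)\ge0\qquad\text{if }U=\emptyset. \tag{17}$$

The sign of $H_0$ now decides the behavior.

(a) *If $H_0<0$ and $\alpha\lambda>1$, then $r_{\rm A}>0$.* Suppose first that $F=f(x^*)$. A ground state has $U\ne\emptyset$ by (17), and $g_U(x^\sigma)=-sH_0>0$. Suppose instead that $F>f(x^*)$. Then $f$ is maximized at some $x^\sigma$ with $\Phi(\sigma)<0$. Again $U\neq\emptyset$, so $r_{\rm A}\ge\alpha\lambda-1>0$.

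(b) *If $H_0\ge0$, then $r_{\rm A}\le0$ and $F=f(x^*)$.* This follows from (16), which gives $\Psi\le0$.

(c) *If $H_0>0$ and $\alpha<2$, then $r_{\rm A}<0$.* By the two moves and (16), $\Psi$ vanishes only at $x^*$. There $g_T(x^*)=|T|(\alpha/2-1)<0$. Compactness gives the claim.

(d) *If $H_0=0$ and $1/\lambda<\alpha<2$, then $R^{(\rm A)}\asymp1$.* A nonzero state of zero energy has $U\ne\emptyset$ by (17), so $r_{\rm A}=0$ by (14). It remains to exclude logarithms.

Inequality (15) is strict for $0<y_v<1$, so a zero of $\Psi$ has every $y_v\in[-1,0]\cup\{1\}$. With the other coordinates fixed, $\Psi$ is then affine in $y_v\in[-1,0]$. Its slope is $s$ times the difference between an integer and $\alpha$, which is nonzero because $1<\alpha<2$. Hence the zeros of $\Psi$ are among the finitely many points $x^\sigma$.

Each concave function $g_T$ thus has at most one zero. Also $x^*$ is the only maximizer of $f$. Any other would be a zero $x^\sigma$ of $\Psi$ with $U\ne\emptyset$, but a maximizer of $f$ with $U\neq\emptyset$ has $\Psi>0$. Theorem 1 gives $j_{\rm A}=0$.

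*There is only one window.* For each state,
$$\frac{\partial H}{\partial\alpha}=-|L|-\frac{1-\lambda}{s}|U|\le0. \tag{18}$$
So for $1+1/\lambda<\gamma\le3$ we have $H_0<0$ exactly when $\gamma>\gamma_1$.

For $\sigma\ne0$ the derivative (18) is negative unless $\lambda=1$ and $L=\emptyset$. In that case $H=\sum_{v\in U}(1-\ell_v)$. Therefore, in this region, $\gamma<\gamma_1$ implies $H_0>0$, except that $H_0=0$ when $\lambda=1$ and $\Gamma$ has a leaf. Together with the first two regions, this proves Theorem 2(i)–(iii).

For $\gamma<3$, the parameter $\theta$ decreases from $\alpha$ to 1 as $\lambda$ grows from $1/\alpha$ to 1. The condition for $r_{\rm A}>0$ is $\theta<\theta_c$, which gives the second line of (7). The first line follows directly from (5).

### C. The threshold $\gamma_1$

*Closed form.* Let $\lambda=1$, so that $\theta=1$. If $\ell_v\ge2$, the state $U=\{v\}$, $L=\emptyset$ has negative energy for all $\gamma$.

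Otherwise states with $L=\emptyset$ have $H\ge0$. Fix $L\ne\emptyset$. A node $v\in W\setminus L$ costs $1-\ell_v$ in $U$, while in $M$ it costs its number of neighbors in $L$. The smaller cost is 1 if $v\in\partial L\setminus P$, and 0 otherwise. The term $\ell(L)$ counts the leaves in $\partial L$. The least energy for this $L$ is therefore $|\partial L\setminus P|+2e(L)-\alpha|L|$, which proves (6).

*Bipartite motifs.* Let $\sigma=\pm1$ on the two classes. Then $H(\sigma)+H(-\sigma)=(1-\alpha)|W|<0$, so $\gamma_1=2$.

*Odd cycles.* Let $n=2m+1$. The set $L=V$ has ratio 2 in (6). A proper set $L$ made of $a$ arcs has $a\le m$, $e(L)=|L|-a$ and $|\partial L|\ge a$. Its numerator is at least $2|L|-a\ge|L|$. It can equal $|L|$ only if $L$ and its complement alternate, which is impossible for odd $n$.

The ratio is thus at least $\max\{1+1/|L|,\,2-m/|L|\}\ge1+1/(m+1)$. Equality holds for one adjacent pair and $m-1$ single nodes, separated by gaps of one node.

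*Cliques.* For $|L|=l$ the ratio is $n/l+l-2\ge2\sqrt n-2$. This is at least 2 for $n\ge4$.

*A clique joined to independent nodes.* If $L$ avoids the clique, the best ratio is $w/t$. If $L$ meets the clique, then $L$ is connected and $\partial L=V\setminus L$. Either $|\partial L|\ge2$, or $L$ contains a triangle. In both cases the ratio is at least 2.

*The general case is NP-complete.* By Theorem 2(iii), a state of negative energy certifies divergence, so the problem is in NP. We reduce from the following form of Max-Cut, which is NP-complete [11]. Given a graph $G$ on $m$ nodes and an integer $0\le b\le m^2$, does $G$ have a two-coloring with at most $b$ monochromatic edges?

In the range of Theorem 3 we have $1\le\theta<\alpha<2$. Choose the least integer $t\ge m$ with $(\alpha-\theta)t\ge2b+16$. Since $\theta<2$, there is an integer $w$ such that
$$-2b-2<Z<-2b,\qquad Z=\theta w-(\alpha-\theta)mt. \tag{19}$$
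Necessarily $w\ge7$. Build $\Gamma$ from three ingredients.

- For each node $i$ of $G$, take a complete bipartite *block* with sides $A_i^0,A_i^1$ of size $t$.
- For each edge $ij$ of $G$, add one *cross link* between $A_i^0$ and $A_j^0$, and one between $A_i^1$ and $A_j^1$. Choose all cross links pairwise disjoint.
- Add a clique $C$ of $w$ nodes, joined to every other node.

This motif is connected, has no leaves, and has polynomial size. Its energy is a sum of node terms and nonnegative link terms. A node gives $\theta$ in $U$ and $-\alpha$ in $L$. A link gives 2 if it is of type $LL$ and 1 if it is of type $LM$.

Take a coloring with $b'$ monochromatic edges. In each block put the side indexed by its color in $L$, and put all remaining nodes in $U$. Then $H=Z+2b'$, which is negative if $b'\le b$.

Conversely, let $\sigma\ne0$ have $H(\sigma)\le0$, so that $L\ne\emptyset$. We use one observation: a node, together with two links from it to $L$, contributes at least $\theta$. Indeed it contributes $\theta$, $2$ or $4-\alpha$ according as it lies in $U$, $M$ or $L$.

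Suppose $|L\setminus C|\le1$, and let $l=|L\cap C|$. Each node of $C\setminus L$, together with one link to $L$, costs at least 1. Then
$$H\ge-2(l+1)+l(l-1)+(w-l)\ge w-6>0,$$
a contradiction. So $|L\setminus C|\ge2$, and $C$ with its incident links contributes at least $\theta w$.

In block $i$ select a side with the larger number $l_i$ of nodes in $L$. Let $u_i$ be the number of nodes of that side in $U$. If $l_i\ge2$, we apply the observation to each node of the opposite side. The block then contributes at least
$$-(\alpha-\theta)t+\alpha(t-l_i)+\theta u_i. \tag{20}$$
If $l_i\le1$, it contributes at least $-4\ge-(\alpha-\theta)t+2b+12$. By (19), one such block would make $H$ positive. So (20) holds for every block.

The selected sides define a coloring, say with $b'$ monochromatic edges. Each of these edges has a cross link between two selected sides. By (20), an endpoint of that link carries a surcharge $\alpha$ if it is in $M$, and $\alpha+\theta$ if it is in $U$. The link term and the surcharges add up to $2$ for type $LL$, to $1+\alpha$ for $LM$, to $\alpha+\theta$ for $LU$, and to at least $2\alpha$ otherwise. All these values are at least 2.

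The cross links are disjoint, so $0\ge H\ge Z+2b'$. By (19), $b'\le b$. Thus $H_0<0$ on yes-instances and $H_0>0$ on no-instances. This proves Theorem 3 for A. The statement for S follows from Theorem 4(i), to which we now turn.

### D. $R^{(\rm S)}$ (symmetric sampling)

The law of total variance gives $R^{(\rm S)}-R^{(\rm A)}=\langle\operatorname{Var}(Y|h)\rangle/\langle Y\rangle^2\ge0$. If $\mathcal J$ is the set of links common to the copies $\phi$ and $\psi$, then
$$\operatorname{Var}(Y|h)=\sum_{\phi,\psi:\ \mathcal J\ne\emptyset}\Big(\prod_{e\in\phi(E)\cup\psi(E)}p_e\Big)\Big(1-\prod_{e\in\mathcal J}p_e\Big). \tag{21}$$
The last factor is $\asymp\max_{e\in\mathcal J}(1-p_e)$. An overlap pattern identifying $T$ with $T'$ therefore has exponent
$$\begin{aligned}&f(x)+f(x')+\sum_{v\in T}(\alpha x_v-1)+\sum_{uv\in\mathcal J}\delta_{uv}-\min_{uv\in\mathcal J}(x_u+x_v-1)_+\\&\qquad\le2F+\tfrac12\big(g^{\rm Q}_T(x)+g^{\rm Q}_{T'}(x')\big).\end{aligned} \tag{22}$$
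Equality holds for the identity overlap with $x=x'$. Hence $R^{(\rm S)}-R^{(\rm A)}\le N^{r_{\rm Q}(\lambda)+o(1)}$.

*The case $\gamma<3$, $\lambda\ge1/2$.* We claim that
$$r_{\rm Q}(\lambda)<\max\{r_{\rm A},0\}. \tag{23}$$
Let $(T,x)$ maximize $g_T^{\rm S}(x)$, now allowing $T=\emptyset$. We show that $x_v>1/2$ for all $v\in T$.

Suppose not, and let $v$ have the smallest coordinate in $T$. Let $j$ count the links $uv\in E(T)$ with $\delta_{uv}>0$. If $j=0$, removing $v$ from $T$ gains $1-\alpha x_v>0$, which is impossible.

If $j\ge1$, then $x_v<1/2\le\lambda$. Raising $x_v$ changes $g_T^{\rm S}$ at a rate of at least $j-\alpha$, so maximality forces $j=1$. Let $u$ be the other end of this link. Removing $v$ from $T$ gains $x_u-(\alpha-1)x_v$, which is positive unless $x_u=x_v=0$. In that last case $u$ also has exactly one such link, and removing both nodes gains 1. Each case contradicts maximality.

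At every maximizer, therefore, $\delta_T=0$ and $x_u+x_v>1$ on $E(T)$. The first fact shows that the maximum equals $\max\{r_{\rm A},0\}$. The second shows that no $g^{\rm Q}_T$ attains this value. Compactness gives (23), and with it the first claim of Theorem 4(i).

*The case $\gamma>2k_{\max}$, $\lambda=1$.* Here $F=f(0)$. Let $k_v^T$ be the degree of $v$ inside $T$. As in (13),
$$g_T^{\rm S}(x)\le e(T)-|T|+\sum_{v\in T}(2k_v-k_v^T-\alpha)x_v+2\sum_{v\notin T}(k_v-\alpha)x_v,$$
with equality at $x=0$. A node isolated in $T$ contributes $(2k_v-\alpha)x_v-1<0$ in total. Every other coordinate has a negative coefficient.

Connectedness gives $e(T)-|T|\le|E|-|V|$ for nonempty $T$. So $r_{\rm S}<0$ for trees. For other motifs $r_{\rm S}=|E|-|V|$, attained only at $x=0$, and there is no logarithm.

Theorem 4(ii) follows by combining the two cases with $R^{(\rm S)}\ge R^{(\rm A)}$. At $\gamma=3$ and $\gamma=\gamma_2$ we use the continuity of $r_{\rm S}$ in $\gamma$.

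### E. $R^{(\rm B)}$ (sampling by first freezing the $q$'s)

Let $\gamma<3$ and $\lambda\ge1/2$. Given $x$ and $T$, raise to $1/2$ all the coordinates in $T$ that are smaller. This costs at most $\alpha|T|/2$ in $f$ and removes $\delta_T$. Hence $\delta_T(x)\le F-f(x)+\alpha|T|/2$, and
$$g_T^{\rm B}(x)\le f(x)-F-\Big(1-\frac\alpha2\Big)|T|\le-\frac{3-\gamma}2. \tag{24}$$
This bound holds for disconnected graphs too.

For all parameters $p$ is at least of order $1/N$, so $\min\{p,p'\}=O(Npp')$. Therefore $D_T=O(N^{e(T)}\mu^2)$, and (11) gives the upper bound in Theorem 4(iii).

If $\alpha>k_{\max}$, then $0$ is the only maximizer of $f$. Moreover $g_T^{\rm B}\le2(f-F)+|E|-|V|$, with equality for $T=V$ and $x=0$. Theorem 1 shows that the order $N^{|E|-|V|}$ is attained. This completes the proof of Theorem 4.

### F. Sampling only the $q$'s (frozen $h$'s)

For any Lipschitz function $u$ of $m$ variables we have, in probability,
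$$\frac1{\log N}\log\sum_{i_1,\dots,i_m\ \rm distinct}N^{-u(x_{i_1},\dots,x_{i_m})}\to\max_{z\in[0,\lambda_*]^m}\Big(\sum_{j}(1-\alpha z_j)-u(z)\Big). \tag{25}$$

For the upper bound, with high probability all $x_i\le\lambda_*+\varepsilon$. We apply Markov's inequality to the sum restricted in this way.

For the lower bound, fix a maximizer $z$. The number of nodes with $|x_i-z_j|\le\varepsilon$ is binomial with mean $\asymp N^{1-\alpha(z_j-\varepsilon)_+}$. This mean diverges and is at least of order $N^{1-\alpha z_j}$, so the number is concentrated. We keep only the tuples formed from these nodes. Letting $\varepsilon\to0$ proves (25).

Applied to $\langle Y\rangle_{|h}$, Eq. (25) gives the exponent $F$ computed with $\lambda_*$. Applied to each of the nonnegative patterns in (21), it gives, by (22), the exponent $2F+r_{\rm Q}(\lambda_*)$ for the variance. This proves (8).

If $\gamma<3$ and $\lambda\ge1/2$, then $\lambda_*\ge1/2$ and $\alpha\lambda_*\le1$. So $r_{\rm A}\le0$ at the cut-off $\lambda_*$, and (23) gives $r_{\rm Q}(\lambda_*)<0$.

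If $\gamma>3$ and $\lambda\ge1/\alpha$, then $\lambda_*=1/\alpha<1/2$ and all the functions are affine. Maximizing coordinate by coordinate,
$$r_{\rm Q}(\lambda_*)=\max_{T:\,e(T)\ge1}\Big[e(T)-|T|+\frac1\alpha\sum_{v\in T}\Big((2k_v-k_v^T-\alpha)_+-2(k_v-\alpha)_+\Big)\Big].$$
A single link whose ends have degree at least $\alpha$ gives $1-2/\alpha$. This proves Theorem 5(i).

### G. Sampling only the $h$'s (frozen $q$'s)

Let $\lambda\ge1/2$, and let $Y_G$ count the copies of a graph $G$. We first show that
$$\frac{\log\langle Y_G\rangle_{|q}}{\log N}\to\hat F(G). \tag{26}$$

For $c>0$, let $K_c(x)$ count the injections $\phi$ with $q_{\phi(u)\phi(v)}<cN^{-\delta_{uv}(x)}$ on every link of $G$. This count is nondecreasing in $x$. By (1), $\langle Y_G\rangle_{|q}$ lies between the averages over $x$ of $K_c(x)$ for two constants $c$.

For fixed $x$ we use the classical moment method for small subgraphs [12]. The mean of $K_c(x)$ is $\asymp N^{|V(G)|-\delta_{V(G)}(x)}$. If $\delta_T(x)>|T|$ for some $T$, the expected number of admissible placements of $T$ vanishes, so $K_c(x)=0$ with high probability. If $\delta_T(x)<|T|$ for all nonempty $T$, then $K_c(x)$ is concentrated, because its relative variance is $O(\sum_{T\neq\emptyset} N^{\delta_T(x)-|T|})$.

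For the upper bound in (26), divide the box into cells of side at most $\varepsilon$, and bound $K_c$ on each cell by its value at the top corner. With high probability, the cells whose corner violates a constraint contribute nothing. By Markov's inequality the others contribute at most $N^{\hat F(G)+O(\varepsilon)}$.

For the lower bound, a point with all coordinates slightly below $1/2$ satisfies every constraint strictly. Move a constrained maximizer a fraction $\varepsilon$ of the way toward that point. By convexity the resulting $x$ satisfies every constraint strictly, and its coordinates are less than $\lambda$. The region $x'\ge x$ has probability $\asymp N^{-\alpha\sum_vx_v}$. It therefore contributes at least $N^{\hat F(G)-O(\varepsilon)}$ with high probability. This proves (26).

Sorting pairs of copies by their overlap gives $Y^2=\sum_GY_G$, with one gluing for each partial bijection. Equation (9) follows from (26).

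If $\gamma<3$, Eq. (24) and Chebyshev's inequality give $\langle Y_G\rangle_{|q}/\langle Y_G\rangle\to1$ for every gluing, including $\Gamma$ itself. Hence $(1+R_{|q})/(1+R^{(\rm S)})\to1$.

Finally let $|E|>|V|$. The constraint $\delta_V\le|V|$ forces $\sum_vk_vx_v\ge1$, so $\hat F(\Gamma)\le|V|-\alpha/k_{\max}$. Taking $G=\Gamma$ in (9), the limit is at least $\alpha/k_{\max}-|V|$. This completes the proof of Theorem 5.

## VI. Conclusions

For every motif and every cut-off, the fluctuations produced by the node variables grow as a power of $N$ on one interval of degree exponents, possibly empty. The two ends have different origins. The upper end is set by one rare hub placed at a node of largest degree. When the cut-off exceeds the structural one, the lower end is set by the best joint arrangement of hubs and low-degree nodes over the whole motif. This arrangement can be frustrated, which gives a precise form to the connection with spin glasses suggested in [2,3].

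For $\gamma<3$ and $\lambda\ge1/2$ the link variables add nothing to $1+R$ at leading order, in agreement with [3]. For $\gamma>3$ they can produce divergences of their own.

Our results concern second moments. As observed in [4], $R$ can diverge because of rare samples while most samples stay close to the mean. We have not treated induced motifs or models with hard degree constraints.
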